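\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\pd}{\partial}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

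\begin{document}

\title{The Bochner-Krall problem on the simplex and on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in every dimension $d\geq 2$, all positive measures on the simplex and on the ball whose orthogonal polynomials are eigenfunctions of a nondegenerate partial differential operator of arbitrary order. Such a measure is the sum of a classical weight, of arbitrary nonnegative integrable rational densities on the facets where the weight has an integer exponent, and of an arbitrary finite measure on an algebraic set of codimension two. Each of these measures is obtained by a Darboux transformation from an operator commuting with the Appell-Lauricella operator, or with its analog on the ball. We also prove that ellipsoids are the only bounded smooth domains whose orthogonal polynomials can be eigenfunctions of an elliptic operator of any order.
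\end{abstract}

\maketitle

\section{Introduction}\label{se1}

The Jacobi polynomials are orthogonal on $[0,1]$ with respect to $t^\beta(1-t)^\alpha\,\dd t$ and they diagonalize the hypergeometric operator
$$t(1-t)\pd_t^2+[(\beta+1)-(\alpha+\beta+2)t]\pd_t.$$
After Bochner \cite{B29} had treated the operators of order two, Krall \cite{K38} asked which orthogonal polynomials are eigenfunctions of a differential operator of any order. For positive measures with support $[0,1]$ the answer is
\begin{equation}\label{eq:1d}
c\,t^\beta(1-t)^\alpha\,\dd t+m_0\delta_0+m_1\delta_1,
\end{equation}
where $m_0=0$ unless $\beta\in\Nset_0$, and $m_1=0$ unless $\alpha\in\Nset_0$. The polynomials were introduced by Koornwinder \cite{Ko84}, their differential equations were found by J. and R.~Koekoek \cite{KK00}, and Gr\"unbaum and Yakimov \cite{GY02} explained them by Darboux transformations. The classification for compact support is due to Kwon and Lee \cite{KL03}. The full problem in one variable was solved recently by Castillo and Shapiro \cite{CS26}.

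In $d\geq2$ variables the interval has two classical analogs, which we write as $\Omega=\{x\in\Rset^d:\varphi_i(x)>0\text{ for all }i\}$. For the {\em simplex},
$$\varphi_0=1-x_1-\cdots-x_d,\qquad \varphi_1=x_1,\quad\dots,\quad\varphi_d=x_d,$$
while for the {\em ball} there is a single function $\varphi_0=1-\|x\|^2$. We call $F_i=\overline\Omega\cap\{\varphi_i=0\}$ a facet and, for $\gamma_i>-1$, we define measures on $\Omega$ and on $F_i$ by
$$\dd\mu_\gamma=\prod_j\varphi_j^{\gamma_j}\,\dd x,\qquad \dd\mu_{\gamma,i}=\prod_{j\neq i}\varphi_j^{\gamma_j}\,\dd S,$$
where $\dd S$ is the surface measure. The orthogonal polynomials of $\mu_\gamma$ are eigenfunctions of a second-order operator $\cM$, with eigenvalues depending only on the total degree \cite{DX14}. On the simplex, $\cM$ is the Appell-Lauricella operator
$$\cM=\sum_{j=1}^d x_j\pd_j^2-\sum_{j,k=1}^dx_jx_k\pd_j\pd_k+\sum_{j=1}^d\big[(\gamma_j+1)-(\gamma_0+\cdots+\gamma_d+d+1)x_j\big]\pd_j .$$

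The classification results in several variables concern operators of order two. They start with the work of Krall and Sheffer \cite{KS67}, where the eigenvalue depends only on the degree. Bakry, Orevkov and Zani \cite{BOZ} removed this restriction and found all bounded planar domains which occur. For higher orders only examples seem to be known. Iliev \cite{I11} constructed Darboux transformations on the ball, and Delgado, Fern\'andez and Iliev \cite{DFI} constructed them on the simplex; in the simplest case their polynomials are orthogonal for an inner product of Sobolev type. Fourth-order equations for genuine measures were obtained by Mart\'inez and Pi\~nar \cite{MP16}, who added a uniform mass on the sphere, and by Delgado, Fern\'andez and P\'erez \cite{DFP18} on the triangle. All these examples reduce to \eqref{eq:1d} and its extensions by separation of variables.

In this paper we solve Krall's problem on the simplex and on the ball for all $d\geq 2$ and all orders. One condition on the operator is needed, since the spherical Laplacian is diagonalized by orthogonal polynomials for every rotation invariant measure. We ask only that the operator be {\em nondegenerate}: at some point, its principal symbol is not a polynomial in fewer than $d$ linear forms. Our main result, Theorem~\ref{th:main}, says that a measure with support $\overline\Omega$ has an orthogonal basis of polynomial eigenfunctions of such an operator if and only if
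\begin{equation}\label{eq:main}
\mu=c\,\mu_\gamma+\sum_{i\,:\,\gamma_i\in\Nset_0}\rho_i\,\mu_{\gamma,i}+\nu .
\end{equation}
Here $c>0$, each $\rho_i\geq0$ is a {\em rational function} on $F_i$ which is integrable with respect to $\mu_{\gamma,i}$, and $\nu$ is a finite positive measure on $\overline\Omega$ carried by a real algebraic set of codimension at least two. Thus the two constants in \eqref{eq:1d} are replaced by arbitrary rational functions, and masses can be placed on all facets at once. Every measure \eqref{eq:main} comes from a Darboux transformation (Theorem~\ref{th:Darboux}), and for an infinite dimensional family of them the operator can be chosen elliptic in $\Omega$ (Theorem~\ref{th:elliptic}). We show also that, for elliptic operators of any order, the ball is the only bounded smooth domain up to affine maps (Theorem~\ref{th:smooth}). We do not determine the least order of the operator, or the exact list of measures which admit an elliptic one.

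Separation of variables is not available for the measures \eqref{eq:main}. Instead, we work with the whole noncommutative symmetry algebra of $\cM$. Over its division ring of fractions, the conditions on the intertwining operator form a linear system with more unknowns than equations. For the converse, we show that the principal symbol lifts to an integral of the geodesic flow on the sphere, and we use a positivity argument on the cotangent bundle to exclude every nonclassical factor of the weight.

The paper is organized as follows. Section~\ref{se2} contains the definitions and the local analysis at the boundary. The Darboux transformations are constructed in Section~\ref{se3}, and the classification is completed in Section~\ref{se4}. Section~\ref{se5} deals with smooth domains. In Section~\ref{se6} we work out an example on the disk with a nonconstant density on the circle.

\section{Spectral operators and their symbols}\label{se2}

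\subsection{Notations and preliminary results}\label{ss2.1}

Throughout the paper $d\geq2$, $\Pi=\Rset[x_1,\dots,x_d]$, and $\Pi_n$ is the space of polynomials of degree at most $n$. In this section $\Omega$ is the simplex or a bounded connected domain with $C^\infty$ boundary, and $\mu$ is a finite positive measure with support $\overline\Omega$. We set $\langle f,g\rangle_\mu=\int fg\,\dd\mu$ and we denote by $\cV_n(\mu)$ the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$.

We assign {\em weight} $1$ to $x_j$, and weight $-1$ to $\pd_j$ and to its symbol $\xi_j$. A differential operator with coefficients in $\Pi$ preserves all the spaces $\Pi_n$ exactly when its weight is at most $0$.

\begin{definition}
A differential operator $L$ with coefficients in $\Pi$ is a {\em spectral operator} for $\mu$ if every $\cV_n(\mu)$ has an orthogonal basis of eigenfunctions of $L$. Equivalently, $L$ has weight $\leq0$ and
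\begin{equation}\label{eq:sym}
\langle Lf,g\rangle_\mu=\langle f,Lg\rangle_\mu\qquad\text{for all }f,g\in\Pi .
\end{equation}
Let $N\geq1$ be the order of $L$ and let $\sigma(x,\xi)$ be its principal symbol. We say that $L$ is {\em nondegenerate} if the forms $\pd_{\xi_1}\sigma(x,\cdot),\dots,\pd_{\xi_d}\sigma(x,\cdot)$ are linearly independent for some $x$. It is {\em elliptic in $\Omega$} if $\sigma(x,\xi)\neq0$ for $x\in\Omega$ and $\xi\in\Rset^d\setminus\{0\}$.
\end{definition}

Elliptic operators are nondegenerate. For the rest of this section $L$ is a nondegenerate spectral operator for $\mu$, and $Z\subsetneq\Cset^d$ is the algebraic set where the forms $\pd_{\xi_j}\sigma(x,\cdot)$ are dependent. A hypersurface with local equation $s=0$, $\dd s\neq0$, is called a {\em wall} of a symbol $\tau$ if $\nabla s\cdot\pd_\xi\tau=0$ on it. This notion does not depend on the coordinates.

\begin{lemma}\label{le:Pearson}
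The order $N$ is even, and there is a polynomial $\beta(x,\xi)$ of weight $\leq0$ such that
\begin{equation}\label{eq:Pearson}
\pd_\xi\sigma\cdot\nabla\mu=\beta\mu
\end{equation}
in the sense of distributions. We have $\pd\Omega\subset Z$. On $\Omega\setminus Z$ the measure $\mu$ has a positive analytic density $w$, and $\omega=\dd\log w$ is a closed rational form which satisfies $\omega\cdot\pd_\xi\sigma=\beta$. Every polar hypersurface of $\omega$ lies in $Z$ and is a wall of $\sigma$.
\end{lemma}

\begin{proof}
Polynomials are dense in $C^N$ on a cube, so \eqref{eq:sym} holds for all smooth $f,g$. Thus $L^t(g\mu)=(Lg)\mu$, where $L^t$ is the formal transpose. The terms of order $N$ in $g$ show that $N$ is even. The terms of order $N-1$ give \eqref{eq:Pearson} with $\beta=2\sigma'-\sum_j\pd_{x_j}\pd_{\xi_j}\sigma$, where $\sigma'$ is the part of order $N-1$ of the full symbol.

Near a real point outside $Z$, Cramer's rule turns \eqref{eq:Pearson} into $\pd_j\mu=\omega_j\mu$ with regular rational functions $\omega_j$. Hence $\mu$ is an analytic function there, which is either zero or nowhere zero. This gives $\pd\Omega\subset Z$ and the existence of $w$. The form $\omega$ is the unique solution of $\omega\cdot\pd_\xi\sigma=\beta$, so it is rational and regular outside $Z$. Being closed, it can be written near a generic point of a hypersurface $s=0$ as
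\begin{equation}\label{eq:omega}
\omega=\gamma\,\frac{\dd s}{s}+\dd\big(hs^{-k}\big),
\end{equation}
where $\gamma$ is a constant, $k\geq0$, and $h$ is analytic and does not vanish if $k\geq1$. If there is a pole, its leading coefficient is a nonzero multiple of $\dd s$, and the last statement follows because $\beta$ has no pole.
\end{proof}

\subsection{The symbol at the boundary}\label{ss2.2}

The next proposition is proved by a reduction to one variable. The reflection of the indicial roots used in the proof appears in one variable in \cite[Section~3]{CS26}.

\begin{proposition}\label{pr:boundary}
Near each point of a dense open subset of $\pd\Omega$ there are analytic coordinates $(s,t)\in\Rset\times\Rset^{d-1}$, with dual variables $(\xi_s,\zeta)$ and $\Omega=\{s>0\}$, such that
\begin{equation}\label{eq:vanish}
\sigma=\sum_{m+|J|=N}\sigma_{m,J}(s,t)\,\xi_s^m\zeta^J,\qquad 2\ord_s\sigma_{m,J}\geq m .
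\end{equation}
The inequality is strict for all $m\geq1$ if $\omega$ has a multiple pole along $s=0$, or if $L$ preserves the ideal generated by $s$.
\end{proposition}

\begin{proof}
We work near a smooth point of $Z$ where \eqref{eq:omega} holds. There $\mu$ is the sum of $w\,\dd x$ on $s>0$ and a measure $\nu_0$ on $s=0$. Multiplying $s$ by a unit, we can arrange that
$$w\,\dd x=s^\gamma\,\dd s\,\dd t\quad\text{if }k=0,\qquad w\,\dd x=s^\gamma e^{\pm s^{-k}}U\,\dd s\,\dd t\quad\text{if }k\geq1,$$
where $U$ is a unit. In the first case $\gamma>-1$, since $\mu$ is finite.

Fix $m\geq1$ and $J$, and let $A=(\operatorname{ad}t)^JL$. This operator has order $\leq m$, and its coefficient $a_m$ of $\pd_s^m$ is a nonzero multiple of $\sigma_{m,J}$. We may assume that $a_m\neq0$. For test functions $f,g$ we have
\begin{equation}\label{eq:Asym}
\langle Af,g\rangle_\mu=\ep\langle f,Ag\rangle_\mu,\qquad\ep=(-1)^{|J|}.
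\end{equation}
If $L$ preserves the ideal $(s)$, so does $A$.

Suppose first that $k\geq1$, and set $q=k+1$ and $W=s^\gamma e^{\pm s^{-k}}$. By \eqref{eq:Asym}, $WAW^{-1}=\ep U^{-1}A^tU$ has analytic coefficients. Give $s$ degree $1$ and $\pd_s$ degree $-q$; since $q\geq2$, they commute modulo terms of higher degree. Among the terms of $A$ free of $\pd_t$, those of lowest degree add up to $s^eF(s^q\pd_s)$, where $F\neq0$ is a polynomial of degree $\leq m$ with coefficients depending on $t$. Conjugation by $W$ shifts the argument of $F$ by $\pm k$. Since neither operator has a pole, $F$ vanishes to order at least $-e/q$ at two distinct points. Hence $e\geq-qm/2$ and $\ord_sa_m\geq e+qm\geq m$, which is the strict inequality.

Now let $k=0$. Expand $A=\sum_js^{-j}P_j(s\pd_s)$ formally, where $P_j(z)$ is a polynomial of degree $\leq m$ whose coefficients are differential operators in $t$. Since $A$ has no pole, and by \eqref{eq:Asym} for test functions supported in $s>0$, we have
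\begin{equation}\label{eq:roots}
P_j(0)=\cdots=P_j(j-1)=0\quad(j\geq1),\qquad P_j(j-1-\gamma-z)^t=\ep P_j(z).
\end{equation}
Take test functions with $f_z=s^za(t)$ and $g=s^qb(t)$ for small $s$, where $q\in\Nset_0$. The integral
$$\int_{s>0}\big(gAf_z-\ep f_zAg\big)s^\gamma\,\dd s\,\dd t$$
vanishes for large $\operatorname{Re}z$. We continue it meromorphically to $z=p\in\Nset_0$. The terms which are not integrable near $z=p$ contribute $(z+q+\gamma+1-j)^{-1}\int bP_j(z)a\,\dd t$ with $j\geq p+q+\gamma+1>p$, and for them $P_j(p)=0$. Comparing with \eqref{eq:Asym}, we find that if $j=p+q+\gamma+1$ is an integer, then
\begin{equation}\label{eq:double}
\int b\,P_j'(p)a\,\dd t=\int\big(gAf_p-\ep f_pAg\big)\,\dd\nu_0 .
\end{equation}

Let $j\geq1$. By \eqref{eq:roots}, the numbers $p$ and $j-1-\gamma-q$ with $0\leq p,q\leq j-1$ are roots of $P_j$. Two of them coincide when $j=p+q+\gamma+1$, and by \eqref{eq:double} the root is then multiple if $p,q\geq1$. So $P_j$ has at least $2j-2$ roots, counted with multiplicity. If $A$ preserves $(s)$, then $P_j(j)=0$, so we can let $0\leq p,q\leq j$. In that case the right-hand side of \eqref{eq:double} vanishes unless $p=q=0$, and there are at least $2j+1$ roots.

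For $j=m-\ord_sa_m$ the polynomial $P_j$ has degree $m$. Therefore $2\ord_sa_m\geq m-2$ in general, and $2\ord_sa_m\geq m+1$ if $L$ preserves $(s)$; both bounds are trivial when $j\leq0$. Finally, $v(\sigma)=\min_{m,J}(2\ord_s\sigma_{m,J}-m)$ is a valuation, and the general bound applies to every power $L^n$. Thus $nv(\sigma)\geq-2$ for all $n$, and $v(\sigma)\geq0$.
\end{proof}

\section{Darboux transformations}\label{se3}

In this section and in the next one $\Omega$ is the simplex or the ball. We set $\kappa=\deg\varphi_i$, so that $\kappa=1$ for the simplex and $\kappa=2$ for the ball. We write $w_\gamma=\prod_j\varphi_j^{\gamma_j}$ and $\langle\cdot,\cdot\rangle_\gamma=\langle\cdot,\cdot\rangle_{\mu_\gamma}$.

\subsection{The symmetry algebra}\label{ss3.1}

On the simplex, let $D_{jk}$ be the constant vector field with $D_{jk}\varphi_j=1$, $D_{jk}\varphi_k=-1$ and $D_{jk}\varphi_l=0$ for the remaining $l$. We denote by $\fR$ the algebra generated by $1$ and the operators
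\begin{align*}
H_{jk}&=w_\gamma^{-1}D_{jk}\,w_\gamma\varphi_j\varphi_k\,D_{jk},&&0\leq j\neq k\leq d,&&\text{on the simplex},\\
H_{jk}&=w_\gamma^{-1}\pd_j\,w_\gamma\varphi_0\,\pd_k,&&1\leq j,k\leq d,&&\text{on the ball}.
\end{align*}
On the ball, $H_{jk}-H_{kj}$ is a nonzero multiple of the rotation $x_j\pd_k-x_k\pd_j$. The elements of $\fR$ have weight $\leq0$, and $\fR$ is closed under the adjoint $A\mapsto A^*$ for $\langle\cdot,\cdot\rangle_\gamma$. Hence they preserve every $\cV_n(\mu_\gamma)$ and they commute with $\cM$.

We shall use the well-known relation with the sphere \cite{KMT}. Let $\Sset=\{y\in\Cset^{d+1}:y_0^2+\cdots+y_d^2=1\}$, and define $\pi:\Sset\to\Cset^d$ by $x_j=y_j^2$ for the simplex and by $x_j=y_j$ for the ball. This map is finite, it satisfies $\varphi_i\circ\pi=y_i^2$, and it is unramified over $\prod_i\varphi_i\neq0$. A symbol $\tau(x,\xi)$ lifts to a rational function $\tilde\tau(y,\eta)$ on $T^*\Sset$. If $\ell_{jk}=y_j\eta_k-y_k\eta_j$, the lift is given by
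\begin{equation}\label{eq:lift}
\xi_j=\frac{\ell_{0j}}{2y_0y_j}\quad\text{on the simplex},\qquad\xi_j=\frac{\ell_{0j}}{y_0}\quad\text{on the ball}.
\end{equation}
We denote by $r_i$ the restriction $f\mapsto f|_{F_i}$.

\begin{lemma}\label{le:R}
\textup{(i)} The algebra $\fR$ has a division ring of right fractions $\fQ$.

\textup{(ii)} The elements of $\fR$ of order $\leq m$ span a space of dimension at least $Cm^{2d-1}$, with $C>0$.

\textup{(iii)} If $A\in\fR$ and $r_iA=0$, then $A=0$.
\end{lemma}

\begin{proof}
As a subalgebra of the Weyl algebra, $\fR$ is a domain of finite Gelfand-Kirillov dimension, and every such domain is an Ore domain \cite[Chapter~4]{KrL}.

The symbols of the generators lift to $\ell_{jk}^2/4$ on the simplex. On the ball they lift to $\ell_{0j}\ell_{0k}$, and those of the rotations to $\ell_{jk}$. The $\ell_{jk}$ are coordinates on the cone over the Grassmannian of planes in $\Cset^{d+1}$, which has dimension $2d-1$. So $\fR$ contains $2d-1$ operators with algebraically independent symbols, and the ordered monomials in them are linearly independent.

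Finally, if $r_iA=0$ and $f\in\cV_n(\mu_\gamma)$, then $Af=\varphi_ig$ with $\deg g<n$. Hence $\int\varphi_ig^2\,\dd\mu_\gamma=\langle Af,g\rangle_\gamma=0$, and $Af=0$.
\end{proof}

\subsection{Operators associated with a facet}\label{ss3.2}

In this subsection we fix $i$ and write $\varphi$, $F$, $r$ for $\varphi_i$, $F_i$, $r_i$. We use the affine coordinates $z_j=\varphi_j$, $j\neq i$, on the simplex, and $z_j=x_j$ on the ball. Let $\cE=\sum_jz_j\pd_{z_j}$, and define
\begin{align*}
\Delta&=\sum_{j\neq i}\big(z_j\pd_{z_j}^2+(\gamma_j+1)\pd_{z_j}\big),&\Lambda&=\sum_{j<k,\ j,k\neq i}H_{jk}&&\text{on the simplex},\\
\Delta&=\sum_j\pd_j^2,&\Lambda&=\sum_{j<k}(x_j\pd_k-x_k\pd_j)^2&&\text{on the ball}.
\end{align*}
On the simplex with $i=1$, $\Delta$ is the operator $\hat D_2$ of \cite{DFI}. In both cases
\begin{equation}\label{eq:cong}
\begin{aligned}
\cE(\varphi^pf)&\equiv-\kappa p\,\varphi^{p-1}f&&\pmod{\varphi^p},\\
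\Delta(\varphi^pf)&\equiv\kappa^2p(p-1)\varphi^{p-2}f&&\pmod{\varphi^{p-1}}.
\end{aligned}
\end{equation}

\begin{lemma}\label{le:Green}
Suppose that $\gamma_i\in\Nset_0$. There are operators $K_i,K_i^\dagger$ of weight $\leq0$ such that
\begin{equation}\label{eq:Ki}
\langle K_if,g\rangle_\gamma=\langle f,K_i^\dagger g\rangle_\gamma-\int_Ffg\,\dd\mu_{\gamma,i},\qquad f,g\in\Pi .
\end{equation}
Explicitly, $K_i=c_i\,\varphi\Delta^{\gamma_i+1}\varphi^{\gamma_i}$ and $K_i^\dagger=c_i\,\Delta^{\gamma_i+1}\varphi^{\gamma_i+1}$ with a constant $c_i\neq0$. On the ball there is a second such pair $K',K'^\dagger$, for which the last integrand is $x_1fg$.
\end{lemma}

\begin{proof}
Green's formula reads
$$\int_\Omega(v\Delta u-u\Delta v)\prod_{j\neq i}\varphi_j^{\gamma_j}\,\dd x=C\int_F(v\,\cE u-u\,\cE v)\,\dd\mu_{\gamma,i},\qquad C>0 .$$
The other facets do not contribute because $\gamma_j+1>0$. Apply it $\gamma_i+1$ times to move $\Delta^{\gamma_i+1}$ from $u=\varphi^{\gamma_i}f$ to $v=\varphi^{\gamma_i+1}g$. We obtain one boundary term for each way of dividing $2\gamma_i+1$ derivatives between $u$ and $v$. Only the term with $\gamma_i$ derivatives on $u$ survives, and by \eqref{eq:cong} it is a nonzero constant times $fg$.

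On the ball, move $\pd_1\Delta^{\gamma_0}$ in the same way from $\varphi^{\gamma_0}f$ to $\varphi^{\gamma_0}g$. The surviving term is a nonzero constant times $x_1fg$, so we can take $K'=-K'^\dagger$ proportional to $\pd_1\Delta^{\gamma_0}\varphi^{\gamma_0}$.
\end{proof}

Next we show that multiplication by a function on $F$ can be expressed through $\fR$. The operator
$$T=\varphi\Delta-\kappa(\gamma_i+1)\cE$$
equals $\sum_{j\neq i}H_{ij}$ on the simplex and $\sum_jH_{jj}$ on the ball, and $\cM=T+\Lambda$. In particular, $T$ and $\Lambda$ are commuting elements of $\fR$. Let $\Sigma\subset\fR$ be the multiplicative set of polynomials in $T,\Lambda$ whose part of highest degree is a nonzero multiple of a power of $T$.

We have $r\Lambda=\Lambda_Fr$, where $\Lambda_F$ is the Appell-Lauricella operator of $F$ or the spherical Laplacian. On the orthogonal polynomials of degree $n$ of $\mu_{\gamma,i}$ it has the eigenvalue $\lambda_n=-n(n+\alpha)$, for a constant $\alpha$.

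Let $X$ be one of the functions $z_j$ on the simplex, or $x_jx_k$ on the ball, and set $H_X=H_{ij}$, respectively $H_X=\frac12(H_{jk}+H_{kj})$. Then
$$rH_X=-\kappa(\gamma_i+1)\,r\,v_X,\qquad rT=-\kappa(\gamma_i+1)\,r\,\cE,$$
where $v_X=z_j\pd_{z_j}$, respectively $v_X=\frac12(x_j\pd_k+x_k\pd_j)$. The field $v_X-X\cE$ is tangent to $F$, and $[\Lambda_F,X]=2\kappa(v_X-X\cE)+\lambda_\kappa X+c_X$ with a constant $c_X$. Therefore
\begin{equation}\label{eq:key}
XrT=rH_X+\frac{\gamma_i+1}{2}\big([\Lambda_F,X]-\lambda_\kappa X-c_X\big)r .
\end{equation}

Let $\cB_i$ be the space of maps $f\mapsto\sum_Jb_J\,(\pd^Jf)|_F$, where the sum is finite and the $b_J$ are rational functions on $F$. It is a right $\fR$-module, and a left module over the algebra $\fD_F$ of differential operators on $F$ with rational coefficients.

\begin{lemma}\label{le:X}
\textup{(i)} There exists $S\in\Sigma$ such that $XrS\in r\fR$.

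\textup{(ii)} $\Sigma$ is a right Ore set in $\fR$.
\end{lemma}

\begin{proof}
The polynomial
$$\chi(u,\lambda)=(u-\lambda)\prod_{e=1,2}\big[(u-\lambda+e^2)^2-e^2(\alpha^2-4\lambda)\big]$$
has highest part $(u-\lambda)^5$ and satisfies $\chi(u,\lambda_n)=\prod_{|e|\leq2}(u-\lambda_{n+e})$. Let $u$ act on $\cB_i$ by left multiplication by $\Lambda_F$, and $\lambda$ by right multiplication by $\Lambda$. Multiplication by $X$ changes the degree of an orthogonal polynomial on $F$ by at most two, so $\chi$ annihilates $Xr$.

By \eqref{eq:key}, $u$ acts on the class of $Xr$ in $\cB_i/r\fR$ as right multiplication by $\Lambda+\lambda_\kappa+2T/(\gamma_i+1)$. All these actions commute, so (i) holds with
$$S=\chi\Big(\Lambda+\lambda_\kappa+\frac{2T}{\gamma_i+1},\,\Lambda\Big)\in\Sigma .$$

For (ii), let $u,\lambda$ act on $\fR$ by left and right multiplication by $\Lambda$. The algebra $\fR$ is generated by the $H_X$ and by operators commuting with $\Lambda$. By \eqref{eq:key} and Lemma~\ref{le:R}(iii), $\chi$ annihilates each of these generators $A$. Since $\cM$ is central, left multiplication by $S(T,\Lambda)\in\Sigma$ is the action of $S(\cM-u,u)$. The resultant $S'(\cM,\lambda)$ of this polynomial and $\chi$ with respect to $u$ lies in the ideal which they generate, and its highest part is a nonzero multiple of a power of $\cM-\lambda$. Thus $S'(\cM,\Lambda)\in\Sigma$ and $AS'(\cM,\Lambda)\in S\fR$. This Ore condition passes from the generators to their products and sums.
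\end{proof}

\begin{proposition}\label{pr:rank}
The right vector space $\cB_i\otimes_{\fR}\fQ$ has dimension at most $\kappa$ over $\fQ$.
\end{proposition}

\begin{proof}
By \eqref{eq:cong}, $T(\varphi^pf)\equiv\kappa^2p(p+\gamma_i)\varphi^{p-1}f$ modulo $\varphi^p$. So $rT^p$ has order exactly $p$ in the direction normal to $F$, with a constant leading coefficient. It follows that $\cB_i=\sum_p\fD_F\,rT^p$, and $\cB_i\otimes\fQ$ is spanned by $\fD_Fr$.

The operators $D\in\fD_F$ with $Dr\in r\fQ$ form an algebra. It contains $\Lambda_F$, the functions $X$ by Lemma~\ref{le:X}, and the inverse of each of its nonzero functions. It contains also the commutators $[\Lambda_F,X]$, whose vector fields span the tangent space of $F$ at a generic point. On the simplex this algebra is therefore $\fD_F$. On the ball it contains all operators invariant under $x\mapsto-x$. Every element of $\fD_F$ has the form $D+x_1D'$ with $D,D'$ invariant, so $r$ and $x_1r$ span $\cB_0\otimes\fQ$.
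\end{proof}

\subsection{The intertwining operator}\label{ss3.3}

We can now construct the spectral operators. The last step of the construction compares growth rates of filtered algebras, an idea used for bispectral operators by Casper and Yakimov \cite{CY20}.

\begin{theorem}\label{th:Darboux}
For every measure $\mu$ of the form \eqref{eq:main} there are nonzero differential operators $K,K^\dagger$ with polynomial coefficients and of weight $\leq0$ such that
\begin{equation}\label{eq:adj}
\langle Kf,g\rangle_\mu=\langle f,K^\dagger g\rangle_\gamma\qquad\text{for all }f,g\in\Pi .
\end{equation}
The operator $K$ maps $\cV_n(\mu_\gamma)$ into $\cV_n(\mu)$, and $K^\dagger K$ commutes with $\cM$. Moreover, $L=K\cM K^\dagger$ is a nondegenerate spectral operator for $\mu$, and it satisfies the intertwining relation
$$LK=K\,(\cM K^\dagger K).$$
\end{theorem}

\begin{proof}
We may take $c=1$. Assume first that $\nu=0$, and let $I=\{i:\gamma_i\in\Nset_0\}$. If $I$ is empty we take $K=K^\dagger=1$. Otherwise, on the simplex we look for
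\begin{equation}\label{eq:system}
K=A+\sum_{i\in I}K_iA_i\qquad\text{such that}\qquad\rho_i\,r_iK=r_iA_i\quad\text{for all }i\in I,
\end{equation}
with $A,A_i\in\fR$. The solutions form the kernel of a homomorphism of right $\fR$-modules $\fR^{|I|+1}\to\bigoplus_{i\in I}\cB_i$. Since $\fQ$ is flat over $\fR$, Proposition~\ref{pr:rank} shows that the kernel is not zero. A nonzero solution gives $K\neq0$: if $K=0$, then $r_iA_i=0$, so all $A_i$ vanish by Lemma~\ref{le:R}(iii), and then $A=0$. By \eqref{eq:Ki} and \eqref{eq:system}, the integrals over the facets cancel in $\langle Kf,g\rangle_\mu$, and \eqref{eq:adj} holds with $K^\dagger=A^*+\sum_iA_i^*K_i^\dagger$.

On the ball we take $K=A+K_0A_0+K'A'$ and we solve $\rho_0\,r_0K=r_0A_0+x_1r_0A'$. There are three unknowns, and the target has dimension at most two. If $K=0$, then $r_0A_0=r_0A'=0$, because the elements of $\fR$ preserve parity. The rest of the argument is the same.

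Now let $\nu$ be arbitrary, and let $K$, of order $k$, be the operator just constructed for $\mu-\nu$. The measure $\nu$ is carried by the zero set of an ideal $\mathcal I\subset\Pi$ with $\dim\Pi_m/(\Pi_m\cap\mathcal I)=O(m^{d-2})$. For $B\in\fR$ of order $\leq m$, the requirement $KB\,\Pi_{m+k}\subset\mathcal I$ amounts to $O(m^{2d-2})$ linear conditions. It implies that all coefficients of $KB$ lie in $\mathcal I$. By Lemma~\ref{le:R}(ii) there is a solution $B\neq0$ when $m$ is large. Then $\int(KBf)g\,\dd\nu=0$ for all $f,g$, and the pair $KB$, $B^*K^\dagger$ satisfies \eqref{eq:adj}.

Equation \eqref{eq:adj} shows that $K^\dagger\neq0$, that $K$ maps $\cV_n(\mu_\gamma)$ into $\cV_n(\mu)$, and that $K^\dagger$ maps $\cV_n(\mu)$ into $\cV_n(\mu_\gamma)$. So $K^\dagger K$ commutes with $\cM$. The form $\langle Lf,g\rangle_\mu=\langle\cM K^\dagger f,K^\dagger g\rangle_\gamma$ is symmetric, so $L$ is a spectral operator. A constant vector field which annihilates a nonzero product of polynomials annihilates each factor. Since $\cM$ is elliptic in $\Omega$, the operator $L$ is nondegenerate.
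\end{proof}

\begin{remark}
For every $A=A^*\in\fR$, the operator $KAK^\dagger$ is a spectral operator for $\mu$. Thus each measure \eqref{eq:main} has $2d-1$ spectral operators with algebraically independent symbols, just like the classical one.
\end{remark}

\begin{remark}
The operator $K$ produces almost all of the orthogonal polynomials: the space $K\cV_n(\mu_\gamma)$ has codimension $O(n^{d-2})$ in $\cV_n(\mu)$, whose dimension is $\binom{n+d-1}{d-1}$. Indeed, $K$ acts on leading forms by its part of weight zero, $x^a\mapsto\sum_ep_e(a)x^{a+e}$, where the $p_e$ are polynomials. If $e$ is lexicographically largest with $p_e\neq0$, then the leading exponent $a$ of any element of the kernel satisfies $p_e(a)=0$.
\end{remark}

\begin{theorem}\label{th:elliptic}
Let $\gamma_i\in\Nset_0$ and $\mu=\mu_\gamma+(a/b)\mu_{\gamma,i}$, where the polynomials $a,b$ are positive on $F_i$, and even in the case of the ball. Then $\mu$ has a spectral operator which is elliptic in $\Omega$.
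\end{theorem}

\begin{proof}
We use the notations of Section~\ref{ss3.2}, and we write $\sigma[A]$ for the principal symbol of $A$. By Lemma~\ref{le:X} there is $\hat X\in\fR\Sigma^{-1}$ such that $Xr=r\hat X$ in $\cB_i\Sigma^{-1}$. By Lemma~\ref{le:R}(iii), equation \eqref{eq:key} becomes
$$\hat XT=H_X+\frac{\gamma_i+1}{2}\big([\Lambda,\hat X]-\lambda_\kappa\hat X-c_X\big).$$
Orders and symbols extend to fractions, and the commutator has lower order than $\hat XT$. So $\hat X$ has order $0$ and symbol $\sigma[H_X]/\sigma[T]=X(u)$, where $u=u(x,\xi)\in F$ is given by $u_j=z_j\xi_j^2/\sum_kz_k\xi_k^2$ on the simplex, with $\xi_j$ dual to $z_j$, and by $u=\xi/\|\xi\|$ on the ball.

Both $a$ and $b$ are polynomials in the functions $X$. Replacing each $X$ by $\hat X$ we get $\hat a,\hat b$ of order $0$ with $ar=r\hat a$, $br=r\hat b$ and $\sigma[\hat a]=a(u)$. Choose $S\in\Sigma$ so that $\hat aS,\hat bS\in\fR$ and so that $arS=r\hat aS$ and $brS=r\hat bS$ hold in $\cB_i$. Since $rK_i=0$, the operator $K=\hat bS+K_i\hat aS$ solves \eqref{eq:system}. Its symbol is a constant times $a(u)$ times a power of $\sigma[T]=\varphi\,\sigma[\Delta]$. Hence $K$, its formal adjoint $K^\dagger$, and the spectral operator $KK^\dagger$ are elliptic in $\Omega$.
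\end{proof}

\section{Classification of the measures}\label{se4}

\subsection{Integrals of the geodesic flow}\label{ss4.1}

The symbol $\Gamma$ of $\cM$ equals $-(x\cdot\xi)^2$ plus terms of negative weight, and its lift is a constant multiple of $\eta\cdot\eta$. Thus the Poisson bracket $\cG=\{\Gamma,\cdot\}$ generates the geodesic flow on the sphere. We denote by $\cK$ the algebra of real polynomials $\tau(x,\xi)$ of weight $\leq0$ whose lift $\tilde\tau$ is regular on $T^*\Sset$. Note that if $\tau$ is only rational in $x$ and $\tilde\tau$ is regular, then $\tau$ is a polynomial, because $\tau(\pi(y),\xi)=\tilde\tau(y,\pi^*\xi)$ and $\pi$ is finite.

\begin{lemma}\label{le:Killing}
If $\tau\in\cK$, then $\cG\tau=0$.
\end{lemma}

\begin{proof}
Consider a real geodesic on which no $y_j$ vanishes identically. Along it, $\tilde\tau$ is a trigonometric polynomial in the time $t$. The $\ell_{jk}$ are constant, and all $|y_j(t)|$ grow at the same exponential rate as $\operatorname{Im}t\to\pm\infty$. By \eqref{eq:lift}, every monomial of weight $\leq0$ stays bounded. So $\tilde\tau$ is constant along the geodesic.
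\end{proof}

\begin{lemma}\label{le:pos}
Let $u=P$ or $u=\log|P|$, where $0\neq P\in\Pi$, and let $\delta=\nabla u\cdot\pd_\xi$. If $\delta^k\tau\in\cK$ for all $k\geq0$, then $\delta\tau=0$.
\end{lemma}

\begin{proof}
Otherwise, since $\delta$ lowers the degree in $\xi$, there are $a,b\in\cK$ with $\delta a=b\neq0$ and $\delta b=0$. The function $f=e^{2u}\circ\pi$ is smooth on the real sphere, and its derivative along the geodesic flow is $\eta\cdot\nabla f$. The flow preserves $\tilde a\tilde b$ and the measure $\dd m=e^{-\|\eta\|^2/2}\dd y\,\dd\eta$ on the real cotangent bundle. Integrating by parts in $\eta$ and using $\delta(ab)=b^2$, we get
$$0=\int(\eta\cdot\nabla f)\,\tilde a\tilde b\,\dd m=\int\nabla f\cdot\pd_\eta(\tilde a\tilde b)\,\dd m=2\int f\,\tilde b^2\,\dd m>0,$$
which is a contradiction.
\end{proof}

\begin{proposition}\label{pr:wall}
Let $\tau\in\cK$ and $0\neq P\in\Pi$. If every component of the hypersurface $P\circ\pi=0$ in $\Sset$ is a wall of $\tilde\tau$, then $\nabla P\cdot\pd_\xi\tau=0$.
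\end{proposition}

\begin{proof}
Near a generic point of a component, choose holomorphic coordinates $(s,t)$ on $\Sset$ in which the component is $s=0$. Let $(\xi_s,\zeta)$ be the dual variables and let $\theta=s\xi_s$. Give $s$ degree $1$ and $\xi_s$ degree $-1$. The Poisson bracket respects this grading. The lowest part of $\tilde\Gamma$ is $\xi_s^eG(\theta,t,\zeta)$ with $e\in\{1,2\}$ and $G|_{\theta=0}\neq0$, because $\tilde\Gamma$ is a nondegenerate quadratic form.

Suppose that the lowest part of $\tilde\tau$ has degree $-m<0$, and write it as $\xi_s^mF(\theta,t,\zeta)$. The wall condition gives $F|_{\theta=0}=0$, and Lemma~\ref{le:Killing} gives
$$e\,G\,\pd_\theta F-m\,F\,\pd_\theta G+\{G,F\}_{t,\zeta}=0 .$$
This is impossible, since the first term has lower order in $\theta$ than the other two. Hence $\tilde\tau$ is a polynomial in $\theta$ and $\zeta$ with holomorphic coefficients.

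The operator $\delta=\nabla\log P\cdot\pd_\xi$ preserves this class of functions, because $P\circ\pi$ is a power of $s$ times a unit. So all $\delta^k\tau$ have regular lifts. They have weight $\leq0$, and therefore they belong to $\cK$. It remains to apply Lemma~\ref{le:pos}.
\end{proof}

\begin{proposition}\label{pr:exp}
Let $P\in\Pi$ and $\delta=\nabla P\cdot\pd_\xi$. If $\tau\in\cK$ and $\delta\tau$ has weight $\leq0$, then $\delta\tau=0$.
\end{proposition}

\begin{proof}
We may assume that $P$ has degree $n\geq1$, with leading form $P_n$. All $\delta^k\tau$ have regular lifts. By Lemma~\ref{le:pos}, it is enough to show that the largest weight $p$ which occurs in them is not positive.

By Lemma~\ref{le:Killing}, $\cG\tau=\cG\delta\tau=0$. Up to sign $\delta$ is the Poisson bracket with $P$, and $\delta^3\Gamma=0$, so the third commutator of $\cG$ with $\delta$ vanishes. It follows that $\cG\delta^k\tau=\binom k2\delta^{k-2}\cG\delta^2\tau$ for $k\geq2$, and so
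\begin{equation}\label{eq:rec}
(k+1)\,\delta\cG\delta^k\tau=(k-1)\,\cG\delta^{k+1}\tau .
\end{equation}
Suppose that $p>0$, and let $F\neq0$ be the part of weight $p$ of some $\delta^k\tau$; necessarily $k\geq2$. Since $\delta^{k+1}\tau$ has no part of weight $p+n$, we have $\nabla P_n\cdot\pd_\xi F=0$. The operator $\cG$ does not raise the weight, and the part of weight $p$ of $\cG\delta^k\tau$ is $\pm2p\,(x\cdot\xi)F$. Thus the left-hand side of \eqref{eq:rec} has the nonzero part $\pm2(k+1)pn\,P_nF$ of weight $p+n$, while the right-hand side has weight $\leq p$. This is a contradiction.
\end{proof}

\subsection{The main theorem}\label{ss4.2}

\begin{theorem}\label{th:main}
Let $\Omega$ be the simplex or the ball in $\Rset^d$, $d\geq2$, and let $\mu$ be a finite positive measure with support $\overline\Omega$. Then $\mu$ has a nondegenerate spectral operator of some order if and only if
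$$\mu=c\,\mu_\gamma+\sum_{i\,:\,\gamma_i\in\Nset_0}\rho_i\,\mu_{\gamma,i}+\nu,$$
where $c>0$, $\gamma_i>-1$, each $\rho_i\in L^1(\mu_{\gamma,i})$ is a nonnegative rational function on $F_i$, and $\nu$ is a positive measure carried by a real algebraic set of codimension at least two.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{th:Darboux}. Conversely, let $L$ be a nondegenerate spectral operator for $\mu$, and let $\sigma,Z,\omega,\beta$ be as in Section~\ref{se2}.

\smallskip\noindent{\em Step 1: the symbol.} The lift $\tilde\sigma$ can have poles only along the irreducible hypersurfaces $y_i=0$ which lie over the facets. If $(s,t)$ are the coordinates of Proposition~\ref{pr:boundary}, then $y=\sqrt s$ and $t$ are coordinates on the sphere, and
$$\tilde\sigma=\sum\sigma_{m,J}(y^2,t)\,(2y)^{-m}\,\xi_y^m\zeta^J .$$
By \eqref{eq:vanish} there is no pole, so $\sigma\in\cK$.

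Since $L$ is nondegenerate, $\nabla P\cdot\pd_\xi\sigma\neq0$ for every nonconstant $P\in\Pi$. The complex conjugate of a wall is a wall. So Proposition~\ref{pr:wall} shows that no irreducible hypersurface in $\Cset^d$, other than the $\varphi_i=0$, is a wall of $\sigma$. With $P=\varphi_i$, it shows that $y_i=0$ is not a wall of $\tilde\sigma$. Hence the inequalities in \eqref{eq:vanish} with $m\geq1$ are not all strict. By Proposition~\ref{pr:boundary}, $\omega$ has at most a simple pole along $\varphi_i=0$, and
\begin{equation}\label{eq:notideal}
L(\varphi_i\Pi)\not\subset\varphi_i\Pi .
\end{equation}

\smallskip\noindent{\em Step 2: the interior.} By Lemma~\ref{le:Pearson}, $\omega$ has no other poles. So $\omega=\sum_i\gamma_i\,\dd\varphi_i/\varphi_i+\dd P$ with real $\gamma_i$ and $P\in\Pi$. The polynomial
$$\nabla P\cdot\pd_\xi\sigma=\beta-\sum_i\gamma_i\,\varphi_i^{-1}\nabla\varphi_i\cdot\pd_\xi\sigma$$
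has weight $\leq0$. It vanishes by Proposition~\ref{pr:exp}, and so $P$ is constant.

Now \eqref{eq:Pearson} says that the distribution $\mu/w_\gamma$ on $\Omega$ is annihilated by the vector fields $\pd_\xi\sigma(\cdot,\xi)$, $\xi\in\Rset^d$. In particular it is locally constant outside $Z$. By Step~1 there is an algebraic set $Z'$ of codimension at least two such that, at every point of $(Z\cap\Omega)\setminus Z'$, the set $Z$ is a smooth hypersurface and one of these fields is transversal to it. The distribution is then constant near that point as well. Since $\Omega\setminus Z'$ is connected, $\mu=c\,w_\gamma\,\dd x$ there. We have $c>0$ by Lemma~\ref{le:Pearson}, and $\gamma_i>-1$ because $\mu$ is finite.

\smallskip\noindent{\em Step 3: the facets.} Fix $i$ and let $\nu_i$ be the restriction of $\mu$ to $F_i$. By \eqref{eq:notideal} there is $f\in\varphi_i\Pi$ such that $Lf$ does not vanish identically on $F_i$. Let $g$ be a test function supported away from $Z'$ and from the other facets, with $\cE g=0$ near $F_i$, where $\cE$ is the Euler field of Section~\ref{ss3.2}. By \eqref{eq:sym},
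\begin{equation}\label{eq:facet}
\int g\,Lf\,\dd\nu_i=c\int_\Omega(fLg-gLf)\,w_\gamma\,\dd x .
\end{equation}
Since $L$ is formally symmetric for $w_\gamma$, the last integrand equals $\operatorname{div}(w_\gamma Dg)$, where $D$ is a vector of differential operators with coefficients in $\Pi[1/\prod_j\varphi_j]$. So the integral is the limit, as $\lambda\uparrow1$, of the flux of $w_\gamma Dg$ through the dilated facet $\{\lambda z:z\in F_i\}$.

This flux has the form $(1-\lambda)^{\gamma_i-m}\Psi(\lambda)$, where $m$ is an integer independent of $g$ and $\Psi$ is smooth at $\lambda=1$. After integration by parts on $F_i$, each Taylor coefficient of $\Psi$ at $1$ has the form $\int gh\,\dd\mu_{\gamma,i}$, with a rational function $h$ independent of $g$. The limit exists. Hence it is zero if $\gamma_i\notin\Zset$, and otherwise it is zero or one of these coefficients.

Thus \eqref{eq:facet} gives $\nu_i=\rho_i\mu_{\gamma,i}$ outside $Z'$, the other facets and the zero set of $Lf$, where $\rho_i$ is rational and $\rho_i=0$ unless $\gamma_i\in\Nset_0$. All the sets which we have excluded lie in an algebraic set of codimension two, and we let $\nu$ be the restriction of $\mu$ to it.
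\end{proof}

\section{Smooth domains}\label{se5}

For operators of order two, $\pd\Omega$ is contained in the zero set of the determinant of the symbol \cite{BOZ}. For higher orders we use instead the chords which join boundary points with parallel tangent hyperplanes.

\begin{theorem}\label{th:smooth}
Let $\Omega\subset\Rset^d$, $d\geq2$, be a bounded connected domain with $C^\infty$ boundary. Suppose that a finite positive measure $\mu$ with support $\overline\Omega$ has a spectral operator which is elliptic in $\Omega$. Then $\Omega$ is an ellipsoid and, after an affine change of variables, $\mu$ has the form \eqref{eq:main}.
\end{theorem}

\begin{proof}
Let $p\in\pd\Omega$ and let $\xi$ be a conormal at $p$. Complete $u=\xi\cdot(x-p)$ to affine coordinates $(u,v)$ centered at $p$, and say that $u^av^J$ has {\em parabolic order} $2a+|J|$. If Proposition~\ref{pr:boundary} applies at $p$, then $s$ has parabolic order $2$, and the components $\zeta$ of the constant covector $\xi$ vanish at $p$. So \eqref{eq:vanish} implies that
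\begin{equation}\label{eq:par}
\text{$\sigma(\cdot,\xi)$ and $\pd_\xi\sigma(\cdot,\xi)$ have parabolic orders $\geq N$ and $\geq N-1$ at $p$.}
\end{equation}
By continuity, \eqref{eq:par} holds at all boundary points.

\smallskip\noindent{\em Step 1: $\Omega$ is strictly convex.} Fix $\xi\neq0$, and let $F$ be the form of degree $N$ on $\Rset^{d+1}$ with $F(1,x)=\sigma(x,\xi)$. For a boundary point $p_i$ with conormal $\xi$, let $u_i$ be the homogenization of $\xi\cdot(x-p_i)$, and let $D_i$ be the derivative along $(1,p_i)$. Suppose that $\xi\cdot p_1\neq\xi\cdot p_2$, and use the coordinates $u_1,u_2,v$, where $v$ vanishes on the line $p_1p_2$. A monomial $u_1^au_2^bv^J$ of $F$ satisfies
$$a+b+|J|=N,\qquad2a+|J|\geq N,\qquad2b+|J|\geq N,$$
so $a=b$. This means that $D_1F/u_1+D_2F/u_2=0$.

If $\xi\cdot x$ had three distinct critical values on $\pd\Omega$, the three relations would give $D_1F=D_2F=0$. Then $\sigma(\cdot,\xi)$ would vanish on the line $p_1p_2$. This line is transversal to $\pd\Omega$ at $p_1$, so it meets $\Omega$, which contradicts the ellipticity. Hence every tangent hyperplane supports $\Omega$, and $\Omega$ is convex.

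Since $\pd\Omega\subset Z$, the set $\overline\Omega$ is the closure of a union of components of $\Rset^d\setminus Z$, so it is semialgebraic. A semialgebraic $C^\infty$ function is analytic \cite[Proposition~8.1.8]{BCR}. So $\pd\Omega$ is a compact analytic hypersurface, and it contains no segment. The points $p_+(\xi)$ and $p_-(\xi)$ where $\xi\cdot x$ attains its maximum and its minimum on $\overline\Omega$ are therefore unique, and $p_\pm$ are homeomorphisms from the unit sphere onto $\pd\Omega$.

\smallskip\noindent{\em Step 2: the boundary is a quadric.} Let $\varphi$ be the product of the irreducible polynomials which vanish on an open part of $\pd\Omega$. Let $k$ be its degree and $\varphi_k$ its leading form. By \eqref{eq:vanish}, $\varphi$ divides $\nabla\varphi\cdot\pd_\xi\sigma$.

Set $z=p_+(\xi)-p_-(\xi)$ and $x(t)=p_-(\xi)+tz$. The vector $\pd_\xi\sigma(x(t),\xi)$ is a polynomial of degree $\leq N$ in $t$. Since $N$ is even, \eqref{eq:par} shows that it vanishes to order $N/2$ at $t=0$ and at $t=1$. So it equals $(t(1-t))^{N/2}V$, where the vector $V$ depends continuously on $\xi$. Euler's identity and the ellipticity give $V\cdot\xi\neq0$.

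Suppose that $\varphi_k(z)\neq0$. The rational function $V\cdot\nabla\varphi(x(t))/\varphi(x(t))$ can have poles only at $t=0$ and $t=1$. For a dense set of $\xi$, the gradients $\nabla\varphi(p_\pm)$ are nonzero multiples of $\xi$, and both residues equal $(V\cdot\xi)/(z\cdot\xi)$. Comparing with the behavior at $t=\infty$, we obtain
\begin{equation}\label{eq:res}
\frac{V\cdot\nabla\varphi_k(z)}{\varphi_k(z)}=2\,\frac{V\cdot\xi}{z\cdot\xi}.
\end{equation}
By continuity this holds for every $\xi$ with $\varphi_k(z)\neq0$.

Now choose $p,p'\in\overline\Omega$ which maximize $|\varphi_k(p-p')|$, and set $z=p-p'$ and $\xi=\nabla\varphi_k(z)/\varphi_k(z)$. Then $z\cdot\xi=k$. By maximality, $p$ and $p'$ are boundary points with outer normals $\xi$ and $-\xi$, that is, $p=p_+(\xi)$ and $p'=p_-(\xi)$. Equation \eqref{eq:res} becomes $V\cdot\xi=2\,(V\cdot\xi)/k$, and so $k=2$. Therefore $\Omega$ is an ellipsoid, and Theorem~\ref{th:main} gives the form of $\mu$.
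\end{proof}

\section{An explicit example}\label{se6}

Let $\Omega$ be the unit disk and let $\gamma_0=0$. We write $z=x_1+ix_2$ and $\varphi=1-|z|^2$, and we consider the inner product
$$\langle f,g\rangle_\mu=\int_{|z|<1}fg\,\dd x+\int_0^{2\pi}(fg)(e^{i\theta})\,(m+2\ep\cos2\theta)\,\dd\theta,\qquad m>2|\ep| .$$
Here $\rho_0=m+\ep(z^2+\bar z^2)$, and the operators in Lemma~\ref{le:Green} are $K_0=-\frac12\varphi\Delta$ and $K_0^\dagger=-\frac12\Delta\varphi$. For $\ep=0$ the system \eqref{eq:system} has the solution $K=1+mK_0$, and $KK^\dagger$ has order four. This is the case treated in \cite{MP16}; the factorization goes back to \cite{Ko84} in one variable.

For $\ep\neq0$ the measure is not rotation invariant. The operators
$$U=\pd_z\varphi\pd_{\bar z}=\varphi\pd_z\pd_{\bar z}-\bar z\pd_{\bar z},\qquad H=\pd_{\bar z}\varphi\pd_{\bar z}=\varphi\pd_{\bar z}^2-z\pd_{\bar z}$$
belong to the complexification of $\fR$, and $z^2r_0U=r_0H$. Since $U$ commutes with its complex conjugate $\bar U$, the operators
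$$A=U\bar U,\qquad A_0=m\,U\bar U+\ep\,(H\bar U+\bar HU)$$
are real, and they satisfy $\rho_0\,r_0A=r_0A_0$. Therefore \eqref{eq:adj} holds with
$$K=A-\tfrac12\varphi\Delta A_0,\qquad K^\dagger=A-\tfrac12A_0^*\Delta\varphi .$$
The principal symbol of $K$ is
$$-\tfrac1{32}\,\varphi^3\|\xi\|^4\big(m\|\xi\|^2+2\ep(\xi_1^2-\xi_2^2)\big),$$
so $KK^\dagger$ is a spectral operator for $\mu$ of order $12$ which is elliptic in the disk. For instance, $K$ maps the classical polynomial $z(3|z|^2-2)$ to $12$ times
$$z(3|z|^2-2)-12(1-|z|^2)(mz+\ep\bar z),$$
whose real and imaginary parts belong to $\cV_3(\mu)$.

\end{document}
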